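\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\newcommand{\End}{\mathcal{E}nd\,}

\begin{document}

\title{Brill--Noether loci of type II on a general curve}
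\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a rank-two vector bundle on a curve $C$ of genus $g$. Mukai's Brill--Noether loci of type II parametrize stable rank-two bundles $E$ with $\det E\cong \omega_C\otimes\det F$ and $\dim\Hom(F,E)\geqslant\nu$. We prove that, for $C$ and $F$ general, all their components have the expected dimension $3g-3-\binom{\nu}{2}$, and that they are empty when this number is negative. The result is deduced from a rank-two analogue of the Brill--Noether theorem with imposed ramification at a general point.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $C$ be a smooth, complex projective curve of genus $g\geqslant 2$, and let $M_C(2,L)$ be the moduli space of stable rank-two bundles on $C$ with determinant $L$. In \cite{Mu}, Mukai distinguishes three types of non-abelian Brill--Noether loci, locally defined by general, skew-symmetric and symmetric matrices respectively. This paper deals with the second type. Given a rank-two bundle $F$ and an integer $\nu\geqslant0$ with $\nu\equiv\deg F \pmod 2$, the \emph{locus of type II} is
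$$M_C(2,K:\nu F):=\{[E]\in M_C(2,\omega_C\otimes\det F)\;|\;\dim\Hom(F,E)\geqslant\nu\}.$$
For instance, the case $g=\nu=3$ gives Fano threefolds of genus $9$ (cf. \cite[\S\,9]{Mu}). The basic result on these loci is the following.

\begin{theorem}[see {\cite[Prop.\,1.11 and \S\,6]{Mu}}]\label{thm:Mukai}
$M_C(2,K:\nu F)$ is locally defined by Pfaffians of a skew-symmetric matrix, and each of its components has dimension at least
$$\tau(g,\nu):=3g-3-\binom{\nu}{2}.$$
\end{theorem}

The Brill--Noether problem asks whether such a bound is an equality for general data. For line bundles this is the theorem of Griffiths and Harris \cite{GH}. For loci of type III, i.e. for sections of rank-two bundles with canonical determinant (cf. \cite{BF,Mu}), it is the subject of Teixidor i Bigas' paper \cite{T2}. For loci of type I, twisted or not, equality can fail on a general curve (cf. \cite{BF,Os,HHN}), although components of the expected dimension exist in wide ranges (cf. \cite{T1,T3,HHN}). For type II, as far as we know, the problem has remained open apart from cases of low genus or small $\nu$. Our main result settles it for all $g$ and $\nu$.

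\begin{theorem}\label{thm:main}
Let $C$ be a general curve of genus $g\geqslant 2$, let $F$ be a general rank-two bundle of any given degree on $C$, and let $\nu\geqslant 0$, $\nu\equiv\deg F\pmod 2$.

\noindent (i) If $\tau(g,\nu)<0$, then $M_C(2,K:\nu F)$ is empty.

\noindent (ii) If $\tau(g,\nu)\geqslant 0$, then every component of $M_C(2,K:\nu F)$ has dimension $\tau(g,\nu)$, and the locus is Cohen--Macaulay.
\end{theorem}

The proof has two parts. In the first, we take for $F^\vee$ the direct image of a line bundle on a double cover of $C$ with two branch points, and we let these collide at a point $P$. The condition $\dim\Hom(F,E)\geqslant\nu$ then turns into a ramification condition at $P$, of codimension $\binom\nu2$, on a bundle with \emph{general} determinant. This is modelled on a reduction which is familiar in Prym--Brill--Noether theory (cf. \cite{We,LU,Bud}).

The second part is the study of such ramification conditions. We prove in Theorem \ref{thm:pointed} that they always have the expected codimension, as Eisenbud and Harris \cite{EH} did for line bundles. As is customary (cf. \cite{We,T1}), we split off elliptic curves. In rank two, however, orders of vanishing at the marked point do not suffice for an induction: one has to record the leading coefficients of sections as well, and these form a configuration of points on a line. The elliptic curve moves each point by a different projectivity. We control this by degenerating the elliptic curve in turn to a Tate curve, so that most of the points collide again. Which degeneration works depends on the restriction of the bundle to the elliptic curve, and the generality of the determinant is what allows us to choose it.

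\bigskip

In \S\,\ref{S:pointed} we introduce pointed loci and formulate the inductive statement. Section \ref{S:limits} describes limits of semistable bundles when an elliptic curve splits off. Section \ref{S:pencils} contains the two key lemmas, on collisions of points of a line. The induction is carried out in \S\,\ref{S:induction}, and Theorem \ref{thm:main} is proved in \S\,\ref{S:typeII}. Non-emptiness and smoothness of the loci are not treated here (cf. \S\,\ref{ss:questions}).

\section{Notation and terminology}\label{S:notation}

Ground fields are algebraically closed extensions of $\C$. For a vector space $U$, $\Pp(U)$ is the space of lines in $U$, and $E|_P$ is the fibre of a bundle $E$ at a point $P$.

Since strictly semistable bundles cannot be avoided, a \emph{family} of bundles (possibly with extra data) means a constructible substack of the corresponding moduli stack. Its \emph{dimension} is the dimension as a stack, where scalars are not counted as automorphisms. For stable bundles this is the usual dimension, whereas the single bundle $\Oc^{\oplus 2}$ has dimension $-3$.

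We use two standard facts over a complete discrete valuation ring with algebraically closed residue field.

\smallskip
\noindent (S1) If $\Zc$ is an irreducible, locally closed substack of the generic fibre of an algebraic stack locally of finite type, then its closure is flat. Hence the special fibre of the closure is empty or of pure dimension $\dim\Zc$. Each of its points over the residue field is the specialization of a point of $\Zc$ defined over a finite extension.

\noindent (S2) In a family of smooth curves, a semistable bundle on the generic fibre extends to a bundle with semistable special fibre (Langton \cite{La}).

\smallskip
\noindent
In particular, consider a locus of semistable bundles, possibly with lines in a fibre, defined by closed conditions over a family of smooth curves. Then an upper bound on its dimension is an open condition on the base.

\section{Pointed Brill--Noether loci}\label{S:pointed}

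A \emph{triple} $(C,P,L)$ consists of a smooth curve of genus $g\geqslant0$, a point on it, and a line bundle of degree $2g-2$. Fix an integer $d$ and consider semistable rank-two bundles $E$ with $\det E\cong L(dP)$. Integers $j\equiv d\pmod 2$ will be called \emph{cuts}, and the other integers \emph{levels}. For a cut $j$, let $E_j$ be the twist of $E$ by a multiple of $P$ such that $\det E_j\cong L(-jP)$; thus $\chi(E_j)=-j$. For a level $n$ and $\ell\in\Pp(E|_P)$ we set
$$h(j):=h^0(E_j),\qquad h(n,\ell):=\dim\{\sigma\in H^0(E_{n-1})\;|\;\sigma(P)\in\ell\}.$$
In the chain $h(n+1)\leqslant h(n,\ell)\leqslant h(n-1)$, each step is $0$ or $1$.

\begin{definition}
A \emph{diagram} is an integer valued function $f$ on cuts, such that $f(j)=\max\{0,-j\}$ for $|j|\gg0$ and $w_n:=f(n-1)-f(n+1)\in\{0,1,2\}$ for all levels $n$. Its \emph{weight} is
$$|f|:=\sum_{n>n'}w_n(2-w_{n'}).$$
A level with $w_n=1$ is a \emph{half level} of $f$. We denote by $\Yc(f)$ the family of those $E$ for which $h(j)\geqslant f(j)$ for all cuts $j$.
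\end{definition}

\begin{theorem}\label{thm:pointed}
Let $f$ be a diagram and let $(C,P,L)$ be a general triple of genus $g$. Then every component of $\Yc(f)$ has dimension $3g-3-|f|$. In particular, $\Yc(f)$ contains no stable bundle if $|f|>3g-3$.
\end{theorem}

The lower bound is clear. For $a\gg0$, $\Yc(f)$ is defined by a Schubert condition of codimension $|f|$ on the subspace $H^0(E(aP))$ of $H^0(E(aP)/E(-aP))$. For the upper bound we need a finer statement.

\begin{definition}\label{def:cost}
Let $A$ be a finite set of levels and $\Pc$ a partition of $A$ into $|\Pc|$ \emph{blocks}.

\noindent (a) A block \emph{straddles} a cut $j$ if it has elements on both sides of $j$.

\noindent (b) A cut $j$ is \emph{critical} if at least two blocks straddle it, and if $j-1$ and $j+1$ belong to two distinct blocks, neither of which is a singleton.

\noindent (c) A \emph{guard} is a pair of cuts $j\leqslant j'$, called its \emph{ends}, such that at most one block meets both the interval $(j,j')$ and its complement. In particular $j=j'$ is always a guard.

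\noindent (d) The \emph{cost} $c(\Pc)$ is $|\Pc|$ plus the least number of guards whose ends include all critical cuts.
\end{definition}

Note that $c(\Pc)=|\Pc|$ if no cut is straddled by two blocks, e.g. if all blocks but one are singletons.

If $A$ is a set of half levels of $f$, let $\Yc(f,A)$ be the family of all $(E,(\ell_n)_{n\in A})$, with $E\in\Yc(f)$ and $\ell_n\in\Pp(E|_P)$, such that
$$h(n,\ell_n)\geqslant f(n-1)\quad\text{for all } n\in A.$$
When $h=f$, this says that $\ell_n$ is spanned by the values at $P$ of the sections of $E_{n-1}$. Let $\Yc(f,A,\Pc)\subseteq\Yc(f,A)$ be the locus where $\ell_n$ depends only on the block $B$ containing $n$; we then write $\ell_B$ for it.

\begin{definition}
A triple of genus $g$ is \emph{good} if, for all $d,f,A,\Pc$,
\begin{equation}\label{eq:good}
\dim\Yc(f,A,\Pc)\leqslant 3g-3-|f|-|A|+c(\Pc).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:good}
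A very general complex triple of any genus is good.
\end{theorem}

The case $A=\emptyset$ gives Theorem \ref{thm:pointed}. Each of the countably many conditions \eqref{eq:good} is open (cf. \S\,\ref{S:notation}), and triples of genus $g$ form an irreducible family. So it suffices to find one good triple of each genus, over some extension of $\C$.

\section{Limits of semistable bundles}\label{S:limits}

\subsection{The degeneration}\label{ss:deg}
Let $(C',P',L')$ be a triple of genus $g-1$. Let $D$ be a curve of genus one with two distinct points $P,Q$, and let $\xi,z\in\Pic^0(D)$ with $2\xi=Q-P$. We take $(D,\xi,z)$ \emph{generic}, i.e. with three moduli algebraically independent over $\C$, and we let $k$ be the algebraic closure of the field they generate. Set
$$x_n:=n\xi+z\quad(n\in\ZZ).$$
Let $s:\Pic^0(D)\to\Pp^1$ be the quotient by $\pm1$, and put $s_n:=s(x_n)$. These points are pairwise distinct.

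Glue $Q$ to $P'$, and let $\mathcal C$ be a regular smoothing of $D\cup C'$ over $k[[t_0]]$. Extend $P$ to a section. Extend also the line bundle which is $2z$ on $D$ and $L'(2P')$ on $C'$. The geometric generic fibre is then a triple $(C,P,L)$ of genus $g$.

A \emph{limit} is a triple $(E_D,E',\gamma)$, where $E_D$ and $E'$ are semistable rank-two bundles on $D$ and $C'$, and $\gamma:E_D|_Q\to E'|_{P'}$ is a non-zero linear map, taken up to scalars. We require that $\det E_D$ and $\det E'$ are the restrictions of an extension of $L(dP)$ to $\mathcal C$. If $\gamma$ has rank one, we also require that
\begin{equation}\label{eq:kernel}
\text{no line subbundle of $E_D$ of degree $\tfrac12\deg E_D$ has fibre $\ker\gamma$ at $Q$.}
\end{equation}
We write $h'$ for the functions of \S\,\ref{S:pointed} attached to $E'$. For a cut $j$ and for $i\equiv\deg E'\pmod2$, let $G_{j,i}$ be the twist of $E_D$ by multiples of $P$ and $Q$ with
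$$\det G_{j,i}=2z+(i+2)Q-jP.$$
Given a subspace $V\subseteq H^0(G_{j,i})$, we consider the inequalities
\begin{align}
m&\leqslant \dim V+h'(i+2),\label{eq:lim1}\\
m&\leqslant \dim\{(\sigma,\sigma')\in V\oplus H^0(E'_i)\;|\;\gamma(\sigma(Q))=\sigma'(P')\}.\label{eq:lim2}
\end{align}

\begin{proposition}\label{prop:limit}
Assume $\Yc(f,A,\Pc)\neq\emptyset$ on $(C,P,L)$. Then there is an irreducible family $\Tc$ of limits endowed with lines $\ell_B\in\Pp(E_D|_P)$, $B\in\Pc$, along which $\rk\gamma$ is constant, such that
$$\dim\Yc(f,A,\Pc)\leqslant\dim\Tc+2-\rk\gamma.$$
Moreover, \eqref{eq:lim1} and \eqref{eq:lim2} hold on $\Tc$, for all $i$, in the following cases:

\noindent (a) $V=H^0(G_{j,i})$ and $m=f(j)$;

\noindent (b) $j=n-1$, $V=\{\sigma\,|\,\sigma(P)\in\ell_B\}$ and $m=f(n-1)$, where $n\in B$;

\noindent (c) $j=n-1$, $V=\{\sigma\,|\,\sigma(P)\in\ell\}$ and $m=\max\{f(n+1),f(n-1)-1\}$, where the level $n$ and the line $\ell$ are arbitrary.
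\end{proposition}

\begin{proof}
Choose a component of $\Yc(f,A,\Pc)$ of maximal dimension, and a bundle $E$ occurring in it. As $\End E$ is semistable, by Faltings' theorem \cite{Fa} there is a bundle $W\neq0$ such that $\End E\otimes W$ has no cohomology. All these are defined over $k((t))$, with $t^N=t_0$ for some $N$. Let $\mathcal X$ be the twisted curve (cf. \cite{AV}) obtained from $\mathcal C$ by this base change. At the node it is the quotient stack of $\operatorname{Spec}k[[u,v]]$ by $\mu_N$, acting with weights $(1,-1)$, and $t=uv$. It is regular, and its special fibre has two components $\Dc=\{v=0\}$ and $\mathcal C'=\{u=0\}$, of self-intersection $-1/N$.

\smallskip\noindent
{\bf Step 1}. \emph{$E$ extends to a bundle $\Ec$ on $\mathcal X$ whose restrictions to $\Dc$ and to $\mathcal C'$ are semistable.}

Extend $W$ to a bundle $\Wc_0$ and set $\Wc:=\bigoplus_{i=0}^{N-1}\Wc_0(i\Dc)$. Its fibre at the node is a multiple of the regular representation. So for line bundles $M$ on a given component one has $\chi(M\otimes\Wc)=\rk(\Wc)\deg M+\text{const}$.

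Choose an extension $\Ec$ minimizing the length $\lambda(\Ec)$ of $H^1(\End\Ec\otimes\Wc)$. Suppose that $0\to M\to\Ec|_{\Dc}\to M'\to0$ is destabilizing, so that $\delta:=\deg M'-\deg M\leqslant-1/N$. Let $\Ec':=\ker(\Ec\to M')$. The quotients of $\End\Ec$ and $\End\Ec'$ by their intersection are $M^\vee\otimes M'$ and $M'^\vee\otimes M(\Dc)$, of degrees $\delta$ and $-\delta-1/N$. Hence
$$\lambda(\Ec')-\lambda(\Ec)=\rk(\Wc)\,(2\delta+1/N)<0,$$
a contradiction. The same argument applies to $\mathcal C'$.

\smallskip\noindent
{\bf Step 2}. After twisting by a multiple of $\Dc$, the bundle $\Ec$ has a local basis $e_0,e_1$ of weights $0,-a$, with $0\leqslant a<N$. Having these weights and semistable restrictions is an open condition. By (S1), the closure of our component contains an irreducible family of the same dimension of such bundles on the special fibre, endowed with lines $\ell_B$. We turn each member into a limit.

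If $a=0$, the bundle descends to $D\cup C'$ and gives a limit with $\gamma$ invertible.

If $a>0$, let $E_D$ and $E'$ be the bundles on $D$ and $C'$ with local bases $e_0,u^ae_1$ and $e_0,v^{-a}e_1$. Put $\gamma(e_0)=e_0$ and $\gamma(u^ae_1)=0$. For a line subbundle $M\subset E_D$, semistability on $\Dc$ gives $\deg E_D-2\deg M\geqslant a/N$ if $M|_Q=\ker\gamma$, and $\deg E_D-2\deg M\geqslant-a/N$ otherwise. So $E_D$ is semistable and \eqref{eq:kernel} holds. In the same way $E'$ is semistable. The bundle on the twisted curve is recovered from $(E_D,E',\gamma)$ and one more scalar, which glues the two lines of weight $-a$. This accounts for the term $2-\rk\gamma$.

In both cases the direct image on $D\cup C'$ is the sheaf of pairs $(\sigma,\sigma')$ with $\gamma(\sigma(Q))=\sigma'(P')$, as in \cite{NS}. Semicontinuity, applied to the twists by $P$ and by $N\Dc$, gives \eqref{eq:lim2}. For $a=0$ this implies \eqref{eq:lim1}. For $a>0$, a further base change doubles $a$ and $N$, so we may assume $a+1<N$. Then the special fibre of $\Ec(-\Dc)$ has direct image $E_D\oplus E'(-P')$, and semicontinuity gives \eqref{eq:lim1}.
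\end{proof}

\subsection{The elliptic component}\label{ss:ell}
We use Atiyah's classification \cite{At}.

\begin{lemma}\label{lem:odd}
Let $G$ be the stable rank-two bundle on $D$ with determinant $\Oc_D(R)$, $R\in D$. For $x\in\Pic^0(D)$, the value at $R$ of a non-zero section of $G\otimes x$ spans a line which depends only on $s(x)$. This defines an isomorphism $\Pp^1\to\Pp(G|_R)$.
\end{lemma}

\begin{proof}
By stability the section is unique up to scalars and has no zeros. The elementary transformation of $G$ along a line of $G|_R$ is semistable with trivial determinant. So it acquires a section after twisting by $x$ for exactly one pair $\pm x$.
\end{proof}

Assume now that $\deg E_D$ is even. Then $G_{j,j-2}=G\otimes x_j$, where $G$ is independent of $j$, semistable, with trivial determinant and Jordan--H\"older factors $\pm\zeta\in\Pic^0(D)$. For given $\zeta$ there are at most two such bundles, and their automorphism groups modulo scalars have positive dimension. A cut $u$ is \emph{special} if $x_u=\pm\zeta$. By genericity there is at most one special cut, and $h^0(G\otimes x_j)$ equals $1$ if $j$ is special and $0$ otherwise.

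Set $U:=E'|_{P'}$. The space $H_x:=H^0(G\otimes(x-\xi+Q))$ has dimension two for all $x$, and $H_{x_n}=H^0(G_{n-1,n-1})$. For lines $\ell\subset G|_P$ and $p\subset U$, consider the determinant of
$$H_x\longrightarrow (G|_P/\ell)\oplus (U/p),\qquad\sigma\longmapsto(\sigma(P),\gamma(\sigma(Q))).$$
As $x$ varies, this is the theta function of a complex of rank two and trivial determinant. The determinant of cohomology depends only on these invariants, so it is a section of $s^*\Oc_{\Pp^1}(1)$. It is also linear in $\ell$ and in $p$. Therefore it has the form $T(s)\ell\wedge p$ for a \emph{pencil}
$$T(s)=sM_1+M_0:\;G|_P\longrightarrow U.$$

\begin{lemma}\label{lem:even}
(i) If $T(s_n)\ell$ spans a line $p$, then for $i=j=n-1$ and $V=\{\sigma\,|\,\sigma(P)\in\ell\}$ the right hand side of \eqref{eq:lim2} is at most $h'(n,p)$.

\noindent (ii) If $\gamma$ is invertible, the roots of $\det T$ are $s(\zeta\pm\xi)$. Thus, for a level $n$, $s_n$ is a root if and only if $n=u\pm1$ with $u$ special, and then $T(s_n)$ has rank one.

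\noindent (iii) If $\gamma$ has rank one, then $T(s)$ has image $\im\gamma$ for all $s$, and $s\mapsto\ker T(s)$ is bijective.
\end{lemma}

\begin{proof}
In (i), $V$ has dimension one and $\sigma\mapsto\gamma(\sigma(Q))$ maps it onto $p$. So a pair $(\sigma,\sigma')$ is determined by $\sigma'$, and $\sigma'(P')\in p$.

Up to sign, $T=\gamma\circ{\rm ev}_Q\circ{\rm adj}({\rm ev}_P)$. The two evaluations degenerate for $x=\xi\pm\zeta$ and $x=-\xi\pm\zeta$ respectively, which gives (ii).

For (iii) it suffices to show that $T(s)\ell\not\equiv0$ for every line $\ell$. Otherwise the degree zero subsheaf of $G(Q)$ defined by $\ell$ and $\ker\gamma$ would have a section after every twist of degree zero. It would then contain a line bundle of degree one, against \eqref{eq:kernel}.
\end{proof}

Let $\gamma$ be invertible. Embed $\Pp^1\times\Pp(U)$ in $\Pp^3$ as a quadric, with \emph{vertical} lines $\{s\}\times\Pp(U)$ and \emph{horizontal} lines $\Pp^1\times\{p\}$. The equations $T(s)\ell\wedge p=0$ define a pencil of planes $\Pi_\ell$, whose axis we denote by $\Lambda$. Note that $(s,p)\in\Lambda$ if and only if $\im T(s)\subseteq p$, and that $\Pi_\ell$ contains the vertical line over $s$ if and only if $T(s)\ell=0$.

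\begin{lemma}\label{lem:horizontal}
Fix $G$ and $U$, and assume that $T$ is not a scalar function times a constant map. Consider a family of dimension $m$ of pairs $(G,\gamma)$, with $\gamma$ invertible. Then $m\leqslant2$. The closure of the corresponding set of lines $\Lambda$ contains a horizontal line if $m\geqslant1$, and all horizontal lines if $m=2$.
\end{lemma}

\begin{proof}
The pairs $(G,\gamma)$ form an orbit of $PGL(U)$ of dimension at most two. The stabilizer of $\Lambda$ commutes with a non-scalar map $T(s)T(s')^{-1}$. So the orbit of $\Lambda$ has dimension two, and $(G,\gamma)\mapsto\Lambda$ has finite fibres.

The coefficients of $\det T$ are linear in the Pl\"ucker coordinates of $\Lambda$, and along the orbit $\det T$ is proportional to a fixed binary quadric. If $m\geqslant1$, the factor of proportionality vanishes somewhere on the closure, being a section of an ample line bundle. There $\Lambda$ meets all vertical lines, so it is horizontal. If $m=2$, the closure is invariant under $PGL(U)$.
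\end{proof}

\section{Degenerations of pencils}\label{S:pencils}

Let $\KK$ be the field of Puiseux series in $\varpi$ over an algebraically closed field $k_1\supset\C$ of infinite transcendence degree. Let $U$ be a two-dimensional $\KK$-vector space with a lattice. This gives a norm on $U$ and a reduction map $p\mapsto\bar p$ from $\Pp(U)$ to a projective line over $k_1$.

Let $T(s)=sM_1+M_0$ be a pencil with values in $U$, with $M_0,M_1$ invertible. Let $s_\pm$ be the roots of $\det T$, with $|s_-|\leqslant|s_+|$. The \emph{threshold} of a line $\ell$ is $r(\ell):=\|M_0\ell\|/\|M_1\ell\|$. Clearly
\begin{equation}\label{eq:threshold}
\overline{T(s)\ell}=\overline{M_1\ell}\;\text{ if }|s|>r(\ell),\qquad\overline{T(s)\ell}=\overline{M_0\ell}\;\text{ if }|s|<r(\ell).
\end{equation}
Choose bases $e_1,e_2$ and $e'_1,e'_2$ of the lattice with $M_0M_1^{-1}e_i=\lambda_ie'_i$, where $r_1:=|\lambda_1|\leqslant r_2:=|\lambda_2|$. Let $\alpha$ and $\beta$ be the lines spanned by $\bar e_1$ and $\bar e'_2$. The following facts are immediate; for the last one, look at the trace of $M_0M_1^{-1}$.

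\smallskip
\noindent (P1) $r_1\leqslant r(\ell)\leqslant r_2$ and $r_1r_2=|s_+s_-|$.

\noindent (P2) $\overline{M_1\ell}=\alpha$ if $r(\ell)<r_2$, and $\overline{M_0\ell}=\beta$ if $r(\ell)>r_1$.

\noindent (P3) If $r_1=r_2$ or $\alpha\neq\beta$, then $|s_-|=r_1$ and $|s_+|=r_2$.

\smallskip
Throughout this section we are given a partition $\Pc$ of a set $A$ of levels, lines $\ell_B$ for $B\in\Pc$, and elements $s_n\in\KK$. We write $r(B):=r(\ell_B)$. A level $n\in B$ is \emph{exceptional} if $|s_n|=r(B)$. We will construct new partitions $\Pc'$; the words \emph{old} and \emph{new} refer to $\Pc$ and $\Pc'$.

\subsection{The case without special cuts}

\begin{lemma}\label{lem:I}
Assume that, for some $m$, $|s_n|=|\varpi|^{m+n}$ for all $n\in A$, and that no $s_n$ is a root of $\det T$. Assume also that $|s_-|=|\varpi|^2|s_+|$ if the interval $[|s_-|,|s_+|]$ meets the convex hull of the numbers $|s_n|$. For $n\in B$ put $p_n:=T(s_n)\ell_B$. Then $\bar p_n$ is constant on the blocks of a partition $\Pc'$ of $A$ with
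$$c(\Pc')\leqslant c(\Pc)+3.$$
If $|s_+|<|s_n|$ for all $n\in A$, one can replace $3$ by $2$.
\end{lemma}

\begin{proof}
Call a level $n$ \emph{left} if $|\varpi|^{m+n}>r_2$ and \emph{right} if $|\varpi|^{m+n}<r_1$. Call a cut $j$ left (resp. right) if both $j\pm1$ are, and \emph{middle} otherwise. If all levels of $A$ are left, or all are right, take $\Pc'=\Pc$. Otherwise (P3) gives $r_1<r_2$, and $r_1=|\varpi|^2r_2$ if $\alpha\neq\beta$.

\smallskip\noindent
{\bf Step 1}. \emph{The new partition.} Blocks consisting only of left levels, or only of right ones, are kept. The other blocks are called \emph{central}. Let $\Omega_\alpha$ be the set of levels $n$ of central blocks $B$ with $|s_n|>r(B)$ and $r(B)<r_2$. Let $\Omega_\beta$ be the set of those with $|s_n|<r(B)$ and $r(B)>r_1$. On these sets $\bar p_n$ equals $\alpha$ and $\beta$ respectively. We take them as two new blocks if $\alpha\neq\beta$, and their union as one new block if $\alpha=\beta$; empty sets are discarded.

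What remains of a central block $B$ is its exceptional level, if any, together with its left part if $r(B)=r_2$, or its right part if $r(B)=r_1$. Each of these becomes a new block. A block leaves two such remnants only if it contains an exceptional level with $|s_n|\in\{r_1,r_2\}$. Hence
\begin{equation}\label{eq:count}
|\Pc'|\leqslant|\Pc|+3\;\text{ if }\alpha=\beta,\qquad|\Pc'|\leqslant|\Pc|+4\;\text{ if }\alpha\neq\beta.
\end{equation}
Under the last assumption of the lemma we must have $\alpha=\beta$ by (P3), and $r_1<|s_n|$ for all $n$ by (P1). In that case $|\Pc'|\leqslant|\Pc|+2$.

\smallskip\noindent
{\bf Step 2}. \emph{No more guards are needed than before.} If $\alpha\neq\beta$, at most one $|s_n|$ lies strictly between $r_1$ and $r_2$, so $\Omega_\alpha$ lies entirely to the left of $\Omega_\beta$. Thus in all cases a middle cut is straddled by at most one new block, and is not critical.

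Let $j$ be a left cut. If the new block containing $\Omega_\alpha$ straddles $j$, then so does a central block whose left levels all lie in $\Omega_\alpha$. Any other new block straddling $j$ is the left part of an old one. So the number of blocks straddling $j$ has not increased. Moreover, left levels in the same old block stay together, and left singletons stay singletons. Hence $j$ is critical for $\Pc'$ only if it was for $\Pc$. The same holds for right cuts.

Take an old guard $j\leqslant j'$, and let $B_0$ be the old block meeting both $(j,j')$ and its complement, if there is one. If both ends are left, or both are right, the guard is still a guard. If $j$ is left and $j'$ is right, then $j$ can be critical only if the left part of $B_0$ is a new block disjoint from $\Omega_\alpha$. Likewise $j'$ can be critical only if the right part of $B_0$ is a new block disjoint from $\Omega_\beta$. These cannot both happen. So in this case, as well as when an end is middle, at most one end is critical, and we replace the guard by that end.

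\smallskip\noindent
{\bf Step 3}. \emph{If $|\Pc'|=|\Pc|+4$, one guard can be dropped.} In this case $\alpha\neq\beta$, both $\Omega_\alpha$ and $\Omega_\beta$ are non-empty, and every central block leaves a remnant. Moreover there is a cut $j$ such that $j-1$ and $j+1$ are exceptional levels of two non-singleton blocks, of thresholds $r_2$ and $r_1$ respectively. No $|s_n|$ lies strictly between $r_1$ and $r_2$, so all central blocks have threshold $r_1$ or $r_2$.

A block contributing to $\Omega_\alpha$ thus has threshold $r_1$, an element to the left of $j$, and a remnant to the right of $j$. Symmetrically, a block of threshold $r_2$ straddles $j$. So $j$ was critical, and it is an end of one of the old guards.

Let $j'$ be the other end, say $j'\geqslant j$. We claim that $j'$ is not critical for $\Pc'$; we may assume that it is a right cut. No new block straddles $j$. So a new block straddling $j'$ meets $(j,j')$, and it is either the right part of an old block, or $\Omega_\beta$. In the first case the old block is $B_0$. In the second case, an element of $\Omega_\beta\cap(j,j')$ belongs to an old block straddling $j$, which is again $B_0$. As all right levels of $B_0$ lie in one new block, at most one new block straddles $j'$. Since $j$ is a middle cut, the guard can be dropped.
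\end{proof}

\subsection{The case of a special cut}\label{ss:special}
Let $u$ be a cut and let $\kappa\in k_1$ be transcendental over $\C$. Assume that, for all levels involved,
\begin{equation}\label{eq:fold}
|s_n|=|\varpi|^{|n-u|},\qquad\overline{s_{u+i}/s_{u-i}}=\kappa^2\;\;(i>0),\qquad\{s_+,s_-\}=\{s_{u-1},s_{u+1}\}.
\end{equation}
Put $A^\circ:=A\setminus\{u\pm1\}$. A level $n\in B$ is \emph{axial} if $T(s_n)\ell_B=0$, which forces $n=u\pm1$. Let $b$ be the number of axial levels; they lie in distinct blocks. Let $A'$ be the union of $A^\circ$ and of a set of non-axial levels among $u\pm1$, which we call \emph{basic}; we assume that every non-axial level of $A$ lies in $A'$. Let $\varphi$ be the number of blocks consisting of basic levels only. Put $p_n:=T(s_n)\ell_B$ for $n\in B\cap A^\circ$, and $p_n:=\im T(s_n)$ for $n$ basic.

\begin{lemma}\label{lem:II}
The points $\bar p_n$ are constant on the blocks of a partition $\Pc'$ of $A'$ such that either

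\noindent (i) $c(\Pc')\leqslant c(\Pc)-\varphi-b+2$, or

\noindent (ii) $c(\Pc')\leqslant c(\Pc)-\varphi-b+3$, and there are levels $n_0,\dots,n_4\in A'$ such that, in an affine coordinate with $\bar p_{n_0}=\infty$,
\begin{equation}\label{eq:kappa}
\frac{\bar p_{n_1}-\bar p_{n_2}}{\bar p_{n_3}-\bar p_{n_4}}=\kappa^2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $r_1>|\varpi|^3$. By \eqref{eq:threshold}, $\bar p_n$ is constant on each $B\cap A^\circ$. Take these sets as new blocks, and the basic levels as singletons. There are at most $2-b$ basic levels. No critical cut is created and guards are preserved, so (i) holds.

Assume from now on that $r_1\leqslant|\varpi|^3$. Then $r_2>1$ by (P1), and $\alpha=\beta$ by (P3). Let $I$ be the set of all levels with $|\varpi|^{|n-u|}\geqslant r_1$. It consists of the levels between two cuts $j_-<j_+$, symmetric about $u$, and it contains $u\pm1$ and $u\pm3$.

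\smallskip\noindent
{\bf Step 1}. \emph{The new partition.} Blocks disjoint from $I$ are kept. Let $\Omega$ be the set of $n\in A'$ with $\bar p_n=\alpha$ which are basic or lie in a block meeting $I$. If it is non-empty, it will be a new block.

If $T(s_\pm)\ell=0$, then $T(s)\ell=(s-s_\pm)M_1\ell$ and $r(\ell)=|\varpi|$. So, by (P2), $\Omega$ contains all basic levels, and all non-axial levels of a block containing an axial one. Thus $\varphi+b$ blocks leave nothing outside $\Omega$.

Let $B$ be another block meeting $I$. If $r(B)>r_1$, then $\bar p_n=\alpha$ for $n\in B\cap A^\circ$, unless $n$ is exceptional and the leading terms of $s_nM_1\ell_B$ and $M_0\ell_B$ cancel. Since $\kappa^2\neq1$, this happens for at most one $n$. If such an $n$ is not in $\Omega$, it becomes a singleton; note that it lies in $I$.

If $r(B)=r_1$, we call $B$ \emph{visible}. Its non-exceptional levels in $I$ lie in $\Omega$. We take $B\setminus I$ as a new block, and its exceptional levels as singletons. Let $e\leqslant2$ be the total number of exceptional levels in visible blocks; they can only be $j_-+1$ and $j_+-1$. Then
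\begin{equation}\label{eq:countII}
|\Pc'|\leqslant|\Pc|-\varphi-b+1+e.
\end{equation}

\noindent
{\bf Step 2}. \emph{Guards.} Every level of $A'\cap I$ lies in $\Omega$ or is a singleton, so no cut strictly between $j_-$ and $j_+$ is critical. For any other cut, the number of straddling blocks has not increased. Indeed, if $\Omega$ straddles it, so does a non-visible block meeting $I$, and such a block leaves at most a singleton outside $\Omega$. As in Lemma \ref{lem:I}, it follows that $j_\pm$ are the only cuts which can become critical.

An old guard whose interval contains $I$, or is disjoint from $I$, is still a guard. Any other old guard has an end strictly between $j_-$ and $j_+$, and we replace it by its other end. Finally, $j_-<j_+$ is a new guard, because only $\Omega$ can meet both $I$ and its complement.

Suppose that one of $j_\pm$, say $j_-$, has become critical. We then add the guard $j_-<j_+$. We have $j_-+1\in\Omega$ and $j_--1\notin\Omega$, and there are two possibilities.

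\noindent $\bullet$ The levels $j_-\pm1$ were in the same old block. This block is visible and $j_-+1$ is not exceptional, so $e=0$.

\noindent $\bullet$ The level $j_-+1$ was an old singleton. It has been absorbed by $\Omega$, so \eqref{eq:countII} improves by one, and $e\leqslant1$.

\noindent In both cases (i) holds.

\smallskip\noindent
{\bf Step 3}. If no guard has to be added, then (i) holds unless $e=2$ and \eqref{eq:countII} is an equality. In that case $\Omega\neq\emptyset$, and $B\setminus I\neq\emptyset$ for every visible $B$. For such a block, a generator of $\ell_B$ is mapped by $M_1$ to $e_1+ye_2$, with $|y|\leqslant r_1/r_2$. Its image under $\lambda_1^{-1}T(s)$, for $|s|\leqslant r_1$, reduces to
$$\bar e'_1+\overline{(y\lambda_2/\lambda_1)}\,\bar e'_2+\overline{(s/\lambda_1)}\,\bar e_1,$$
where $\bar e_1$ and $\bar e'_2$ both span $\alpha$. Take $n_0\in\Omega$, $n_1=j_+-1$ and $n_3=j_-+1$. Take $n_2$ and $n_4$ outside $I$, in the old blocks of $n_1$ and $n_3$ respectively. Then \eqref{eq:kappa} follows from \eqref{eq:fold}.
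\end{proof}

\section{The induction}\label{S:induction}

In this section we prove Theorem \ref{thm:good}. If $g=0$, the only semistable bundle is $\Oc(-1)^{\oplus2}$, up to twists. It lies in $\Yc(f)$ only for $f(j)=\max\{0,-j\}$, and then both sides of \eqref{eq:good} equal $-3$.

Let $g\geqslant1$. In \S\,\ref{ss:deg}, take for $(C',P',L')$ a good triple defined over $\C$; we show that $(C,P,L)$ is good. We write $\Yc'$ for the loci attached to $C'$, and $p_n$ for the lines in $E'|_{P'}$.

\subsection{Reduction to Tate curves}

\begin{lemma}\label{lem:reduction}
Let $\Zc\subseteq\Yc'(f',A')$ be a family defined over $\KK$, and let $c$ be an integer. Assume that, for every $\KK$-point of $\Zc$ and every lattice in $E'|_{P'}$, the points $\bar p_n$ are constant on the blocks of a partition $\Pc'$ such that either $c(\Pc')\leqslant c$, or $c(\Pc')\leqslant c+1$ and a relation \eqref{eq:kappa} holds. Then
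$$\dim\Zc\leqslant3g-6-|f'|-|A'|+c.$$
\end{lemma}

\begin{proof}
By (S1) and (S2), $\Zc$ specializes to a family of the same dimension over $k_1$. This is covered by finitely many loci $\Yc'(f',A',\Pc')$ with $c(\Pc')\leqslant c$, and by the subsets defined by \eqref{eq:kappa} in finitely many loci with $c(\Pc')\leqslant c+1$. The left hand side of \eqref{eq:kappa} is a rational function defined over $\C$, and $\kappa^2\notin\C$. So these subsets have positive codimension in every component. Now use the goodness of $(C',P',L')$.
\end{proof}

Let $v$ be the valuation of $\KK$ with $v(\varpi)=1$. On the Tate curve $\KK^*/q^{\ZZ}$, the standard coordinate $s$ satisfies
$$v\Big(s(x)-\frac{x}{(1-x)^2}\Big)\geqslant v(q)-v(x)\quad\text{for}\quad0\leqslant v(x)\leqslant v(q)/2$$
(cf. \cite[Ch.\,V, \S\,3]{Si}). We embed $k$ in $\KK$ in two ways. In both, $\Pic^0(D)$ becomes a Tate curve with $v(q)=4m$, $m\gg0$, and $v(\xi)=1$. The parameters are monomials in $\varpi$ whose coefficients are algebraically independent over $\C$.

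\smallskip\noindent
{\bf Embedding I}. Take $v(z)=m$. Then $|s_n|=|\varpi|^{m+n}$ for all levels involved. The distances of $v(\zeta\pm\xi)$ from $4m\ZZ$ differ by at most $2$, and by exactly $2$ unless both are within $2$ of $0$ or of $2m$. So the roots $s(\zeta\pm\xi)$ satisfy the assumption of Lemma \ref{lem:I}, whatever $\zeta$ is. (If a root is $0$ or $\infty$, first change $s$ by a projectivity very close to the identity.) If $\zeta$ is transcendental over $k$, we extend the embedding by $v(\zeta)=2m-2$; then $|s_+|<|s_n|$ for all levels involved.

\smallskip\noindent
{\bf Embedding II}. Given a cut $u$, choose $z$ so that $x_u=\kappa$. If $u$ is special, then \eqref{eq:fold} holds.

\smallskip
Fix now $f,A,\Pc$, and let $\Tc$ be as in Proposition \ref{prop:limit}. We shrink $\Tc$ so that all discrete data introduced below are constant on it. We have to prove that
\begin{equation}\label{eq:goal}
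\dim\Tc+2-\rk\gamma\leqslant3g-3-|f|-|A|+c(\Pc).
\end{equation}
In each case we map $\Tc$ to some $\Yc'(f',A')$, and we bound the image $\Zc$ and the general fibre.

\subsection{The case $\deg E_D$ odd}
Here the cuts of $E'$ are the levels of $E$, and $E_D$ has neither moduli nor non-scalar automorphisms. The bundle $G_{j,j-1}$ has determinant $2x_j+Q=2x_{j+1}+P$. Let $\psi_j$ and $\phi_{j+1}$ be the lines spanned by its section at $Q$ and at $P$. By Lemma \ref{lem:odd}, $\psi_j$ and $\phi_n$ are the images of $s_j$ and $s_n$ under two projectivities.

Let $A_0:=\{n\in A\,|\,\ell_n=\phi_n\}$. Each block contains at most one level of $A_0$, and if it does its line is determined. So the lines $\ell_B$ depend on at most $|\Pc|-|A_0|$ parameters.

Extend $f$ to a function $\tilde f$ on $\ZZ$, by setting $\tilde f(n):=f(n-1)$ for $n\in A\setminus A_0$ and $\tilde f(n):=\max\{f(n+1),f(n-1)-1\}$ for the other levels. Let $f'$ be the restriction of $\tilde f$ to the levels. It is a diagram, and \eqref{eq:lim1}, with $i=j-3$ and $i=j-1$, gives $h'\geqslant f'$.

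The differences $\epsilon_a:=\tilde f(a)-\tilde f(a+1)$ are $0$ or $1$. The levels $a$ with $(\epsilon_{a-1},\epsilon_a)=(0,1)$ are those of $A\setminus A_0$. Let $A'$ be the set of cuts of $E$ with the same property; they are half levels of $f'$. Count the pairs $a>a'$ with $\epsilon_a=1$ and $\epsilon_{a'}=0$, grouping consecutive indices in the two possible ways. This gives
$$|f|+|A|-|A_0|=|f'|+|A'|.$$
If $j\in A'$ and $p_j:=\gamma(\psi_j)\neq0$, then \eqref{eq:lim2} gives $h'(j,p_j)\geqslant f(j)=f'(j-1)$. So \eqref{eq:goal} follows once we show that $E'$, $\gamma$ and the term $2-\rk\gamma$ together contribute at most $3g-3-|f'|-|A'|$.

\noindent $\bullet$ Let $\gamma$ be invertible and $|A'|\leqslant2$. The partition into singletons costs $|A'|$, and for given lines $p_j$ the map $\gamma$ depends on $3-|A'|$ parameters.

\noindent $\bullet$ Let $\gamma$ be invertible and $|A'|\geqslant3$. The lines $p_j$ determine $\gamma$. They are spanned by vectors $s_jv_1+v_0$. Under Embedding I, their reductions are therefore constant on two intervals separated by at most one level. So Lemma \ref{lem:reduction} applies with $c=3$.

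\noindent $\bullet$ Let $\gamma$ have rank one. Either $\ker\gamma=\psi_j$ for one $j\in A'$, which we remove from $A'$, or we count $\ker\gamma$ as one parameter. All remaining $p_j$ equal $\im\gamma$, which counts once, as a block or as a parameter. Together with $2-\rk\gamma=1$, this gives $3$ again.

\subsection{The case $\deg E_D$ even}
We use the notation of \S\,\ref{ss:ell}. A level $n\in B$ is \emph{axial} if $T(s_n)\ell_B=0$; let $b$ be the number of such levels. By Lemma \ref{lem:even}, each block contains at most one of them, and if it does its line is determined by $(G,\gamma)$.

\smallskip\noindent
{\bf Step 1}. \emph{The conditions on $E'$.} By \eqref{eq:lim1} with $i=j-2$, we have $h'(j)\geqslant f(j)$ for all cuts, except that possibly $h'(u)=f(u)-1$ for a special cut $u$. Put $\varepsilon:=1$ if this exception occurs, and $\varepsilon:=0$ otherwise. Let $f'$ be obtained from $f$ by lowering $f(u)$ by $\varepsilon$. It is a diagram, because $h'(u+2)\leqslant h'(u)$ and $h'(u-2)\leqslant h'(u)+2$.

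For a non-axial level $n\in B$ put $p_n:=T(s_n)\ell_B$. By Lemma \ref{lem:even}-(i), $h'(n,p_n)\geqslant f(n-1)$. If $\varepsilon=0$, let $A'$ be the set of non-axial levels of $A$.

Suppose $\varepsilon=1$. Each of $u\pm1$ is then a half level of exactly one of $f$ and $f'$. If it lies in $A$ it is axial, since otherwise the last inequality would give $h'(u)\geqslant f(u)$. If $n=u\pm1$ is a half level of $f'$, put $p_n:=\im T(s_n)$. Then $h'(n,p_n)\geqslant f'(n-1)$, by Proposition \ref{prop:limit}-(c) and Lemma \ref{lem:even}-(i). Let $A'$ consist of these levels, say $i$ in number, and of the non-axial levels of $A$. The definition of the weight gives $|f|-|f'|=w_{u+1}-w_{u-1}+1=1+i$.

In all cases we obtain a map $\Tc\to\Yc'(f',A')$, and
$$|f'|+|A'|=|f|+|A|-b-\varepsilon.$$
Say that its image $\Zc$ has \emph{cost at most $c$} if $\dim\Zc\leqslant3g-6-|f'|-|A'|+c$. If $e$ is the dimension of the general fibre, then \eqref{eq:goal} follows from
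\begin{equation}\label{eq:goal2}
c+e+2-\rk\gamma\leqslant c(\Pc)+3-b-\varepsilon.
\end{equation}

\noindent
{\bf Step 2}. \emph{$\gamma$ has rank one.} All $p_n$ equal $\im\gamma$, which counts once, as above. The lines $\ell_B$ depend on at most $|\Pc|-b$ parameters. The pairs $(G,\ker\gamma)$ with given $\zeta$ form a family of dimension at most zero, and $\zeta$ is fixed if $\varepsilon=1$. So the left hand side of \eqref{eq:goal2} is at most $1+(|\Pc|-b)+(1-\varepsilon)+1$, as required.

\smallskip\noindent
{\bf Step 3}. \emph{$\gamma$ is invertible and no cut is special.} Here $b=\varepsilon=0$ and $A'=A$. If $\pm\zeta$ is not constant on $\Tc$, we pass to the geometric generic fibre over $\zeta$, which lowers the dimension by one. So we may assume that $G$ is fixed. We must prove $c+e\leqslant c(\Pc)+3$, and $c+e\leqslant c(\Pc)+2$ if $\zeta$ is transcendental over $k$. The lines $\ell_B$ are determined by $\gamma$ and the $p_n$. So $e\leqslant2$ is the dimension of the family of pairs $(G,\gamma)$ in the general fibre.

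If $T$ is a scalar function times a constant map, then $p_n$ is constant on blocks and $c\leqslant c(\Pc)$. Otherwise we apply Lemma \ref{lem:horizontal}. The points $(s_n,p_n)$, $n\in B$, lie on a plane through $\Lambda$, and this is a closed condition on $\Lambda$. A plane through the horizontal line over $p$ meets the quadric in that line and in one vertical line.

\noindent $\bullet$ If $e=1$, there is thus a line $p$ such that $p_n=p$ with at most one exception in each block. So $c\leqslant|\Pc|+1$.

\noindent $\bullet$ If $e=2$, this holds for every $p$. So all blocks are singletons and $c\leqslant|\Pc|$.

\noindent $\bullet$ If $e=0$, use Embedding I, and conclude by Lemmas \ref{lem:I} and \ref{lem:reduction}.

\smallskip\noindent
{\bf Step 4}. \emph{$\gamma$ is invertible and $u$ is special.} The sets $A$, $A'$ and the lines $p_n$ are as in \S\,\ref{ss:special}. The lines $\ell_B$ are determined by $\gamma$ and the $p_n$, except for the $\varphi$ blocks consisting of basic levels. So $e\leqslant m+\varphi$, where $m$ is the dimension of the family of pairs $(G,\gamma)$ in the general fibre. It suffices to show that
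$$c+m\leqslant c(\Pc)-\varphi-b+2.$$
Since $\det T$ has distinct roots, Lemma \ref{lem:horizontal} applies. The points $(s_n,p_n)$ with $n$ basic lie on $\Lambda$. The plane of a block with an axial level $n$ contains the vertical line over $s_n$. These conditions persist in the limit.

\noindent $\bullet$ If $m=1$, there is thus a line $p$ with $p_n=p$ for all basic levels, and for all levels of $A'$ in the $b$ blocks containing an axial level. In each of the other $|\Pc|-\varphi-b$ blocks there is at most one exception. So $c\leqslant|\Pc|-\varphi-b+1$.

\noindent $\bullet$ If $m=2$, this holds for every $p$, so $c\leqslant|A'|\leqslant|\Pc|-\varphi-b$.

\noindent $\bullet$ If $m=0$, use Embedding II, and conclude by Lemmas \ref{lem:II} and \ref{lem:reduction}.

\smallskip
This proves \eqref{eq:goal} in all cases, hence Theorems \ref{thm:good} and \ref{thm:pointed}. \qed

\section{Loci of type II}\label{S:typeII}

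\subsection{Proof of Theorem \ref{thm:main}}
We show that, for general $(C,F)$, the semistable bundles $E$ with $\det E\cong\omega_C\otimes\det F$ and $\dim\Hom(F,E)\geqslant\nu$ form a family of dimension at most $\tau(g,\nu)$. This is an open condition on $(C,F)$, and the pairs of given genus and degree form an irreducible family. So it suffices to find one such pair over an extension of $\C$; the bundle $F$ need not be stable.

\smallskip\noindent
{\bf Step 1}. \emph{The bundle $F$.} Let $(C,P)$ be a general pointed curve, and let $N_1,N_2$ be general line bundles on $C$ such that $1-\deg N_1-\deg N_2$ is the prescribed degree. Let $y$ be a local coordinate at $P$. On $C\times\operatorname{Spec}\C[[t]]$, consider the divisor which is given near $P$ by $y^2=t$ and has special fibre $2P$. Its line bundle has a square root specializing to $\Oc_C(P)$, and this defines a double cover
$$\pi:S\longrightarrow C\times\operatorname{Spec}\C[[t]].$$
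Locally $S$ is given by $w^2=y^2-t$. So it is regular, and its special fibre consists of two copies $C_1,C_2$ of $C$, meeting transversally at $P$.

Let $\mathcal N$ be a line bundle on $S$ restricting to $N_i$ on $C_i$, and let $F$ be the generic fibre of $(\pi_*\mathcal N)^\vee$. Its determinant specializes to $N_1^\vee\otimes N_2^\vee(P)$, and
$$\Hom(F,E)=H^0(\pi^*E\otimes\mathcal N).$$

\noindent
{\bf Step 2}. \emph{The limit condition.} Let $E$ be semistable, with $\det E\cong\omega_C\otimes\det F$ and $\dim\Hom(F,E)\geqslant\nu$. Let $\overline E$ be a semistable specialization of $E$, possibly after a base change, and put $V:=\overline E\otimes N_1$. Then
$$\det V\cong\omega_C(P)\otimes N_1\otimes N_2^\vee,\qquad\overline E\otimes N_2\cong V^\vee\otimes\omega_C(P).$$
In particular $\det V$ is a fixed general line bundle, and $\deg V\equiv\nu\pmod 2$.

Twisting $\mathcal N$ by $\Oc_S(aC_2)$, with $a\in\ZZ$, we find a specialization of $\pi^*E\otimes\mathcal N$ whose restrictions to $C_1$ and $C_2$ are $V(aP)$ and $V^\vee\otimes\omega_C((1-a)P)$. A section of it which vanishes on $C_1$ is a section of $V^\vee\otimes\omega_C(-aP)$. By semicontinuity and Serre duality,
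$$\nu\leqslant h^0(V(aP))+h^1(V(aP))\qquad\text{for all } a\in\ZZ.$$
In the notation of \S\,\ref{S:pointed}, this reads $2h(j)+j\geqslant\nu$ for all cuts $j$. In other words $V\in\Yc(f)$, where
$$f(j):=\max\Big\{0,\;-j,\;\frac{\nu-j}{2}\Big\}.$$

\noindent
{\bf Step 3}. \emph{Conclusion.} This diagram has $w_n=0$ for $n>\nu$, $w_n=2$ for $n<-\nu$, and $w_n=1$ for the $\nu$ levels in between. Hence $|f|=\binom\nu2$. By (S1), (S2) and Theorem \ref{thm:pointed}, our family has dimension at most $3g-3-\binom\nu2=\tau(g,\nu)$.

A non-empty family of stable bundles has non-negative dimension, which proves (i). Together with Theorem \ref{thm:Mukai}, the bound gives the dimension statement in (ii). Finally, Pfaffian loci of the expected codimension in a smooth variety are Cohen--Macaulay (cf. \cite{KL}). \qed

\subsection{Further questions}\label{ss:questions}
Theorem \ref{thm:main} is the analogue for type II of the theorem of Griffiths and Harris. The analogue of the Gieseker--Petri theorem would be the injectivity, for general $(C,F)$, of the skew-symmetric Petri map of \cite[\S\,6]{Mu}. This would give smoothness of $M_C(2,K:\nu F)$ away from $M_C(2,K:(\nu+2)F)$. Our argument counts dimensions only, and does not prove it.

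One may also ask for a version of Theorem \ref{thm:pointed} with $L=\omega_C$, where $|f|$ should be replaced by the codimension in a Lagrangian Grassmannian. In that case $z=0$, so Embedding II is not available, and special cuts would require a different argument.

\begin{thebibliography}{99}

\bibitem{AV} D.~Abramovich, A.~Vistoli, Compactifying the space of stable maps, {\em J. Amer. Math. Soc.}, {\bf 15} (2002), 27--75.

\bibitem{At} M.F.~Atiyah, Vector bundles over an elliptic curve, {\em Proc. London Math. Soc.}, {\bf 7} (1957), 414--452.

\bibitem{BF} A.~Bertram, B.~Feinberg, On stable rank two bundles with canonical determinant and many sections, in {\em Algebraic Geometry (Catania 1993/Barcelona 1994)}, Dekker, 1998, 259--269.

\bibitem{Bud} A.~Bud, Prym--Brill--Noether theory for ramified double covers, arXiv:2411.00716.

\bibitem{EH} D.~Eisenbud, J.~Harris, Limit linear series: basic theory, {\em Invent. Math.}, {\bf 85} (1986), 337--371.

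\bibitem{Fa} G.~Faltings, Stable $G$-bundles and projective connections, {\em J. Algebraic Geom.}, {\bf 2} (1993), 507--568.

\bibitem{GH} P.~Griffiths, J.~Harris, On the variety of special linear systems on a general algebraic curve, {\em Duke Math. J.}, {\bf 47} (1980), 233--272.

\bibitem{HHN} G.H.~Hitching, M.~Hoff, P.E.~Newstead, Nonemptiness and smoothness of twisted Brill--Noether loci, arXiv:1804.01260.

\bibitem{KL} H.~Kleppe, D.~Laksov, The algebraic structure and deformation of Pfaffian schemes, {\em J. Algebra}, {\bf 64} (1980), 167--189.

\bibitem{La} S.G.~Langton, Valuative criteria for families of vector bundles on algebraic varieties, {\em Ann. of Math.}, {\bf 101} (1975), 88--110.

\bibitem{LU} Y.~Len, M.~Ulirsch, Skeletons of Prym varieties and Brill--Noether theory, arXiv:1902.09410.

\bibitem{Mu} S.~Mukai, Non-Abelian Brill--Noether theory and Fano 3-folds, {\em Sugaku Expositions}, {\bf 14} (2001), 125--153; arXiv:alg-geom/9704015.

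\bibitem{NS} D.S.~Nagaraj, C.S.~Seshadri, Degenerations of the moduli spaces of vector bundles on curves I, {\em Proc. Indian Acad. Sci. Math. Sci.}, {\bf 107} (1997), 101--137.

\bibitem{Os} B.~Osserman, Brill--Noether loci with fixed determinant in rank 2, arXiv:1005.0448.

\bibitem{Si} J.H.~Silverman, {\em Advanced topics in the arithmetic of elliptic curves}, GTM {\bf 151}, Springer-Verlag, New York, 1994.

\bibitem{T1} M.~Teixidor i Bigas, Brill--Noether theory for stable vector bundles, {\em Duke Math. J.}, {\bf 62} (1991), 385--400.

\bibitem{T2} M.~Teixidor i Bigas, Petri map for rank two bundles with canonical determinant, {\em Compos. Math.}, {\bf 144} (2008), 705--720.

\bibitem{T3} M.~Teixidor i Bigas, Existence of vector bundles of rank two with fixed determinant and sections, arXiv:1007.2308.

\bibitem{We} G.E.~Welters, A theorem of Gieseker--Petri type for Prym varieties, {\em Ann. Sci. \'Ecole Norm. Sup.}, {\bf 18} (1985), 671--683.

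\end{thebibliography}
\end{document}
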